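\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
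\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\dS}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\title{The Harish-Chandra equivalence for quantum $GL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that $q\in\CC^\times$ is not a root of unity. For every $N\geq 2$ and every $t\in\CC^\times$, we identify the quantum Hamiltonian reduction of $\cD_q(GL_N)$ with the spherical double affine Hecke algebra, and we decide when this isomorphism comes from an equivalence of categories. The functor of invariants, from mirabolic $\cD_q(GL_N)$-modules to modules for the spherical algebra, is an equivalence if and only if $t^{2j}\notin q^{2\ZZ}$ for $1\leq j<N$. For all other $t$, we find the least tensor power of $V\ot V^*$ that restores the equivalence when used as coefficients.
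\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Harish-Chandra isomorphism computes an algebra of invariants. In the form proved by Levasseur and Stafford \cite{LS}, it identifies the quantum Hamiltonian reduction of $D(\mathfrak g)$ with $D(\mathfrak h)^W$. For $\mathfrak{gl}_N$ one may reduce along a minimal orbit in place of the zero orbit, and the answer is then a spherical rational Cherednik algebra \cite{EG,GG}.

The multiplicative version starts from the algebra $\cD_q=\cD_q(GL_N)$ of quantum differential operators, its action of $U=U_q\mathfrak{gl}_N$, and its moment map $\mu_q:\cO_q\to\cD_q$. A minimal conjugacy class is quantized by an ideal $\cI_t\subset\cO_q$, and one seeks an isomorphism
\begin{equation}\label{eq-intro}
\cD_q\dS_{\cI_t}U:=\big(\cD_q/\cD_q\,\mu_q(\cI_t)\big)^U\;\cong\;\SH_{t,q}
\end{equation}
with the spherical double affine Hecke algebra (DAHA). Balagovi\'c and Jordan \cite{BJ} constructed one for $N=2$, $q$ not a root of unity, and $t\neq\pm i$. For general $N$, in the language of the framed Jordan quiver, such isomorphisms were found by Varagnolo and Vasserot at roots of unity of large order \cite{VV}, by Jordan for formal $q$ \cite{J}, and by Wen over the field $\CC(q,t)$ \cite{W}.

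Behind the algebra \eqref{eq-intro} there is a category. Call a $U$-equivariant $\cD_q$-module $M$ \emph{mirabolic} if $\cI_t$ annihilates $(Y\ot M)^U$ for every finite-dimensional $U$-module $Y$, where $\cO_q$ acts on $Y\ot M$ through the coproduct and $\mu_q$. These modules form an abelian category $\cC_t$, and the Hamiltonian reduction acts on the invariants $M^U$ of each of its objects. The isomorphism \eqref{eq-intro} does not say how much of $M$ is remembered by $M^U$. We answer this question for all $N$ and $t$.

\subsection{Main result}
Assume that $q$ is not a root of unity. Let $d$ be the order of $t^2$ in $\CC^\times/q^{2\ZZ}$. If $d$ is finite, write $t^{2d}=q^{2a}$ and put
\begin{equation}\label{eq-kappa}
\kappa=\Big\lfloor\frac{N-1}{d}\Big\rfloor\cdot\max(a,\,d-a).
\end{equation}
If $d=\infty$, put $\kappa=0$. Thus $\kappa=0$ exactly when $d\geq N$. Let $V$ be the vector representation and $Y_k=V^{\ot k}\ot (V^*)^{\ot k}$. The space $(Y_k\ot M)^U$ is a module for the Hamiltonian reduction with coefficients in $\End(Y_k)$, which we denote by $\cA_k$. Our main result, Theorem \ref{main}, states the following.
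\begin{itemize}
\item The isomorphism \eqref{eq-intro} holds for all $N\geq2$ and all $t\in\CC^\times$.
\item The functor $M\mapsto(Y_k\ot M)^U$ is an equivalence $\cC_t\simeq\cA_k\text{-mod}$ if and only if $k\geq\kappa$.
\item In particular, $M\mapsto M^U$ is an equivalence $\cC_t\simeq\SH_{t,q}\text{-mod}$ if and only if $t^{2j}\notin q^{2\ZZ}$ for $1\leq j\leq N-1$.
\end{itemize}
For $N=2$, the first statement recovers the isomorphism of \cite{BJ} and extends it to $t=\pm i$. The third says that this isomorphism underlies an equivalence precisely when $t^2\notin q^{2\ZZ}$.

To obtain the isomorphism, we span the Hamiltonian reduction by ordered products of explicit elements, and check that their radial parts form a basis. No deformation argument is involved, so no value of $t$ has to be excluded. To obtain the equivalence, we study the first nonzero space $(Y_k\ot M)^U$. It produces a motion of $N$ eigenvalues along geometric progressions, and comparing their speeds gives $k\leq\kappa$. Modules built from Verma modules attain this bound.

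\begin{remark}[Roots of unity]
Our arguments use semisimplicity of finite Hecke algebras and the fact that $q$ has infinite order. We prove nothing when $q$ is a root of unity.
\end{remark}

\subsection{Relation to factorization homology}
The category $\cC_t$ is a model for the category that Ben-Zvi, Brochier and Jordan \cite{BZBJ2} attach to a torus with one point marked by $\cO_q/\cI_t$, and $M\mapsto M^U$ is their functor of global sections. They regard modules for the spherical DAHA as the principal series part of this category. Theorem \ref{main} determines when that part is everything, and supplies a compact projective generator in all cases.

The closest earlier result concerns the unmarked torus, where $\cI_t$ is replaced by the augmentation ideal. Gunningham, Jordan and Vazirani \cite{GJV} proved that global sections give an equivalence there, for generic $q$. In the additive setting, the Hamiltonian reduction functor on mirabolic $D$-modules and its kernel are studied in \cite{GG,BG,BB}.

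Several of our tools are borrowed. The radial parts map is that of \cite{VV,W}, and rests on a theorem of Etingof and Kirillov \cite{EK}. The action of skeins on intertwiners in a solid torus is used in \cite{BCMN}. Our generators of $\SH_{t,q}$, and the argument with their leading terms, follow the treatment of monopole operators in \cite{BFN}. Lemma \ref{lem-W} interpolates relations among symmetric webs \cite{RT}. Lemma \ref{lem-column} is an analogue of the freeness of the mirabolic Hall bimodule \cite{FGT}, and its proof uses a filtration modelled on that of Bernstein and Zelevinsky.

\subsection{Outline}
Section \ref{sec-DAHA} defines the spherical DAHA for arbitrary $t$ and describes a basis. Section \ref{sec-Dq} presents the Hamiltonian reduction and the category $\cC_t$ by skeins, and states the two technical results, Theorems \ref{thm-span} and \ref{thm-level}. Section \ref{sec-main} deduces the main theorem from them. They are proved in Sections \ref{sec-span} and \ref{sec-level}, which are independent of each other.

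\section{The double affine Hecke algebra of $GL_N$ and its spherical subalgebra}\label{sec-DAHA}

\subsection{Parameters}
Throughout, $N\geq2$, $q,t\in\CC^\times$, and $q$ is not a root of unity. We fix a logarithm of $q$, and a number $c\in\CC$ with $q^c=t/q$. We write
$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \zeta(u)=\frac{tu-t^{-1}}{u-1}.$$
The ring of symmetric Laurent polynomials in $k$ variables is $\Sym_k$, its subring of polynomials is $\Sym_k^+$, and $e_k$ is an elementary symmetric polynomial. The standard basis of $\ZZ^N$ is $\varepsilon_1,\dots,\varepsilon_N$, and $\varepsilon_I=\sum_{i\in I}\varepsilon_i$.

\subsection{The double affine Hecke algebra $\HH$}
Let $\widetilde W=\ZZ^N\rtimes S_N$ act on $\CC(X)=\CC(X_1,\dots,X_N)$, with $\nu\in\ZZ^N$ acting by $\tau^\nu:X_i\mapsto q^{2\nu_i}X_i$.

\begin{definition}
The DAHA $\HH=\HH_{t,q}$ is the subalgebra of $\CC(X)\rtimes\widetilde W$ generated by the $X_i^{\pm1}$, the elements $T_i=t+\zeta(X_i/X_{i+1})(s_i-1)$ for $1\leq i<N$, and $\varpi^{\pm1}$, where $\varpi=s_{N-1}\cdots s_1\tau^{\varepsilon_1}$. We put $\mathsf Y_1=T_1\cdots T_{N-1}\varpi$ and $\mathsf Y_{i+1}=T_i^{-1}\mathsf Y_iT_i^{-1}$.
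\end{definition}

We use three standard facts \cite{C}. The elements $T_u$, $u\in\widetilde W$, form a basis of $\HH$ over $\CC[X^{\pm1}]$. The algebra $\HH$ is free on either side over the finite Hecke algebra. Finally, $\HH$ has an anti-involution
\begin{equation}\label{eq-anti}
X_i\leftrightarrow \mathsf Y_{N+1-i},\qquad T_i\leftrightarrow T_{N-i}.
\end{equation}

\subsection{The spherical double affine Hecke algebra $\SH$}

\begin{definition}
Let $\be=\sum_{u\in S_N}t^{\ell(u)}T_u$. The spherical DAHA is $\SH=\SH_{t,q}=\HH\be\cap\be\HH$, with the product $(h\be)*b=hb$.
\end{definition}

If $p=\sum_u t^{2\ell(u)}$ is nonzero, then $e=\be/p$ is the usual idempotent, and $b\mapsto b/p$ is an isomorphism $\SH\cong e\HH e$. For every $t$, \eqref{eq-anti} induces an anti-involution of $\SH$.

Since $s_i\be=\be$, each $b\in\HH\be$ equals $P\be$ for a unique difference operator $P=\sum_\nu P_\nu(X)\tau^\nu$. By freeness, $b\in\be\HH$ if and only if $T_ib=tb$ for all $i$, that is, if and only if $P$ is $S_N$-invariant. In this way we regard $\SH$ as an algebra of symmetric difference operators. For $1\leq k\leq N$ and $f\in\Sym_k$, put
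$$\sE_k(f)=\sum_{|I|=k}f(X_I)\prod_{i\in I,\,j\notin I}\zeta(X_i/X_j)\;\tau^{\varepsilon_I}.$$
For a composition $\bk=(k_1,\dots,k_m)$, let $\Sym_\bk=\bigotimes_j\Sym_{k_j}$, and define $\sE_\bk(f)$ linearly in $f\in\Sym_\bk$ by $\sE_\bk(f_1\ot\cdots\ot f_m)=\sE_{k_1}(f_1)\cdots\sE_{k_m}(f_m)$.

For $k\geq l$, let $\cN_{k,l}\subset\Sym_k\ot\Sym_l$ be the ideal generated by the coefficients of the remainder of
$$\prod_{i=1}^k(u-\xi_i)\quad\text{upon division by}\quad\prod_{j=1}^l(u-q^{-2}\xi_{k+j}).$$
Call $\bk$ \emph{full} if $N=k_1\geq\dots\geq k_m\geq1$. In that case, let $\cN_\bk\subset\Sym_\bk$ be the ideal generated by the $\cN_{k_j,k_{j+1}}$, and fix a basis $B_\bk$ of a vector space complement to it.

\begin{proposition}\label{prop-basis}
The operators $\sE_k(f)$ lie in $\SH$. The operators $\sE_\bk(f)$, with $\bk$ full and $f\in B_\bk$, form a basis of the subspace of $\SH$ involving only those $\tau^\nu$ with all $\nu_i>0$.
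\end{proposition}
\begin{proof}
The elements $T_{\tau^\nu}\be$ form a $\CC[X^{\pm1}]$-basis of $\HH\be$. The associated difference operators are triangular for the Bruhat order on $\widetilde W/S_N$, with nonzero diagonal terms. If $\lambda$ is dominant, then $\tau^\lambda$ is the shortest element of its coset, and this coset is the largest in its $S_N$-orbit. Multiplying out a reduced expression gives the diagonal term
$$\zeta_\lambda=\prod_{i<j}\ \prod_{n=0}^{\lambda_i-\lambda_j-1}\zeta(q^{2n}X_i/X_j).$$
So if $\lambda$ is maximal, in the dominance order, among the dominant weights occurring in some $P\in\SH$, then $P_\lambda\in\zeta_\lambda\CC[X^{\pm1}]^{S_\lambda}$, where $S_\lambda$ is the stabilizer of $\lambda$.

For $i\neq N-k$, the element $b=f(X_{N-k+1},\dots,X_N)\varpi^k\be$ satisfies $T_ib=tb$. Therefore $\sum_ut^{\ell(u)}T_ub$, summed over the shortest representatives of $S_N/(S_{N-k}\times S_k)$, lies in $\SH$. It involves only the $\tau^{\varepsilon_I}$ with $|I|=k$, and its leading term identifies it with $t^{k(N-k)}\sE_k(f)$.

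Let $\bk$ be full, with transpose $\lambda$. The dominant weights in $\sE_\bk(f_1\ot\cdots\ot f_m)$ are at most $\lambda$, and the coefficient of $\tau^\lambda$ is $\zeta_\lambda$ times
$$\prod_jf_j(q^{2j-2}X_1,\dots,q^{2j-2}X_{k_j}).$$
This formula defines an isomorphism $\Sym_\bk/\cN_\bk\cong\CC[X^{\pm1}]^{S_\lambda}$. Indeed, over any commutative ring, a chain of monic polynomials, each dividing its predecessor, is the same thing as the list of successive quotients together with the last polynomial. Induction on the dominance order finishes the proof.
\end{proof}

\section{The algebra $\cD_q(GL_N)$ and its Hamiltonian reduction}\label{sec-Dq}

\subsection{The quantum enveloping algebra and the module $\sW$}
We use the coproduct
$$\Delta E_i=E_i\ot K_iK_{i+1}^{-1}+1\ot E_i,\qquad\Delta F_i=F_i\ot1+K_i^{-1}K_{i+1}\ot F_i$$
on $U$, as in \cite{BJ}. The braiding $\sigma_{Y,Y'}$ comes from the R-matrix with Cartan part $q^{H\ot H}$. Finite-dimensional modules have weights in $\ZZ^N$. The irreducible ones are $V_\lambda$, the exterior powers of $V$ are $\Lambda^k$, and $\det=\Lambda^N$. Let $z_1,\dots,z_N$ be the standard basis of $V$.

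Let $\sW$ be the $U$-module with basis $z^\gamma$, $\gamma\in\CC^N$, where $z^\gamma$ has weight $\gamma-(c,\dots,c)$ and
$$E_iz^\gamma=[\gamma_{i+1}]z^{\gamma+\varepsilon_i-\varepsilon_{i+1}},\qquad F_iz^\gamma=[\gamma_i]z^{\gamma-\varepsilon_i+\varepsilon_{i+1}}.$$
Let $\sW_t\subset\sW$ be the summand whose weights lie in the root lattice. This is the module of \cite[Section 5]{EK}. A direct check shows that
\begin{align*}
w&:\sW\ot V\to\sW,& w(z^\gamma\ot z_j)&=q^{\gamma_{j+1}+\dots+\gamma_N}z^{\gamma+\varepsilon_j},\\
v&:\sW\to V\ot\sW,& v(z^\gamma)&=\sum_j[\gamma_j]\,q^{-\gamma_{j+1}-\dots-\gamma_N}\,z_j\ot z^{\gamma-\varepsilon_j}
\end{align*}
are intertwiners. The two crossings $\sW\ot V\to V\ot\sW$ are $\sigma_+=\sigma_{\sW,V}$ and $\sigma_-=\sigma_{V,\sW}^{-1}$.

\begin{lemma}\label{lem-W}
Composition with $\sigma_{V,V}$ multiplies each of $w(w\ot1)$ and $(1\ot v)v$ by $q$. Moreover,
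\begin{align}
(q-q^{-1})\,vw&=t\,\sigma_+-t^{-1}\sigma_-,\label{eq-I}\\
(q-q^{-1})\,(1\ot w)(v\ot1)&=tq^{-1}\sigma_+-qt^{-1}\sigma_-.\label{eq-H}
\end{align}
\end{lemma}
\begin{proof}
Shifting the weights by $-c$ multiplies $\sigma_\pm$ by $q^{\mp c}$, so we may assume that $c=0$. All matrix entries are Laurent polynomials in the $q^{\gamma_i}$, so it suffices to work with the symmetric powers $S^mV\subset\sW$. The first claim holds because $S^{m+2}V$ does not occur in $S^mV\ot\Lambda^2$. The two identities are equivalent to
$$\sigma_\pm=vw-q^{\mp1}(1\ot w)(v\ot1).$$
For the upper sign, both sides send $z_1^m\ot z_N$ to $z_N\ot z_1^m$. For the lower sign, both send $z_N^m\ot z_1$ to $z_1\ot z_N^m$. Each of these two vectors generates $S^mV\ot V$.
\end{proof}

\subsection{The algebras $\cO_q$ and $\cD_q$}
Let $R$ be the R-matrix of $V$. The algebra $\cO_q$ is generated by the entries of a matrix $L$ with $R_{21}L_1RL_2=L_2R_{21}L_1R$, and by $\det_q(L)^{-1}$. It embeds in $U$. The algebra $\cD_q$ is generated by two copies of $\cO_q$, with matrices $A$ and $D$ subject to $R_{21}D_1RA_2=A_2R_{21}D_1R_{21}^{-1}$. The matrix $\mu_q(L)$ is $DA^{-1}D^{-1}A$, rescaled by a power of $q$ so that $\mu_q(\det_qL)=1$.

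The skein category $\Sk(S)$ of an oriented surface has as objects the finite sets of framed points coloured by finite-dimensional $U$-modules. Its morphisms are linear combinations of coloured ribbon graphs in $S\times[0,1]$, modulo the relations that hold under Reshetikhin--Turaev evaluation in a ball. We call the last coordinate \emph{height}. Let $\Sigma$ be the torus $T^2$ with a small disc removed.

\begin{theorem}[\cite{BZBJ1,BZBJ2,Co,GJS}]\label{thm-dictionary}
Let $(S,\mathcal R)$ be either the annulus with $\cO_q$, or $\Sigma$ with $\cD_q$. Then $\Hom_{\Sk(S)}(\emptyset,Y)\cong(Y\ot\mathcal R)^U$. Sending $M$ to $\cM(Y)=(Y\ot M)^U$ is an equivalence from $U$-equivariant $\mathcal R$-modules to linear functors $\Sk(S)\to\mathrm{Vect}$. Up to scalars, $L$, $A$ and $D$ carry a $V$-coloured point around the generating loops. The inclusion of a collar of $\partial\Sigma$ induces $\mu_q$.
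\end{theorem}

Here equivariant modules are, as $U$-modules, sums of finite-dimensional ones.

We record some standard properties of the annulus, with its marked points placed along a radius and numbered outwards. Filling the hole with a strand coloured $V_\lambda$ evaluates a morphism $Y\to Y'$ to a map $V_\lambda\ot Y\to V_\lambda\ot Y'$. Since $\cO_q\subset U$ acts faithfully on $\bigoplus_\lambda V_\lambda$, identities between morphisms can be tested in this way. Put
$$x_i(\lambda)=q^{2(\lambda_i-i+1)}.$$
The closed skeins form the centre $Z\cong\Sym_N$ of $\cO_q$, where $f$ acts on $V_\lambda$ by $f(x(\lambda))$. The twist of $V_\lambda$ is $q^{(\lambda,\lambda+2\rho)}$, so the double braiding acts
\begin{equation}\label{eq-eigen}
\text{on }V_{\lambda+\varepsilon_i}\subset V_\lambda\ot V\text{ by }x_i(\lambda),\qquad
\text{on }V_{\lambda-\varepsilon_i}\subset V_\lambda\ot V^*\text{ by }q^{2-2N}x_i(\lambda)^{-1}.
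\end{equation}

Let $\xi_i$ be the double braiding of the $i$-th point with everything inside it, and let $\sigma_i$ be the crossing of the points $i$ and $i+1$. On $V^{\ot n}$ they give an action of the affine Hecke algebra $\cH_n$, in which $(\sigma_i-q)(\sigma_i+q^{-1})=0$ and $\xi_{i+1}=\sigma_i\xi_i\sigma_i$. We have
\begin{equation}\label{eq-annulus}
\End(V^{\ot n})=Z\cdot\cH_n,
\end{equation}
with $Z$ placed innermost. Indeed, by Schur--Weyl duality the left side is spanned by oriented $V$-coloured tangles. Modulo tangles with fewer crossings, the Hecke relation lets us pull the closed components inwards and straighten the arcs to a braid.

Let $\ba_k\in\cH_n$ be the antisymmetrizing idempotent on the first $k$ strands. We identify $\Sym_k$ with the symmetric Laurent polynomials in $\xi_1,\dots,\xi_k$. By \eqref{eq-eigen}, $f\in\Sym_k$ acts on $V_{\lambda+\varepsilon_I}\subset V_\lambda\ot\Lambda^k$ by $f(x_I(\lambda))$.

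\subsection{The Hamiltonian reduction and the category $\cC_t$}
Fill the hole of $\Sigma\times[0,1]$ with a vertical strand coloured $\sW_t$, called the \emph{defect}.

\begin{definition}
The category $\Sk_t$ is the quotient of $\Sk(\Sigma)$ by the relations that hold under evaluation in balls which the defect crosses in one vertical segment. The subspace $\cI_t\subset\cO_q$ is the $U$-submodule such that $(Y\ot\cI_t)^U$ consists of the skeins $\emptyset\to Y$ in the collar that evaluate to zero in $\Hom_U(\sW_t,Y\ot\sW_t)$. We let $\cC_t$ be the category of linear functors $\Sk_t\to\mathrm{Vect}$, and put $\cA_k=\End_{\Sk_t}(Y_k)$.
\end{definition}

Evaluation makes sense although $\sW_t$ is infinite-dimensional, because the defect never turns back or crosses itself. Up to the antipode of $\cO_q$, which exchanges the two boundary circles of the annulus, $\cI_t$ is the annihilator of $\sW_t$. In particular it is a two-sided ideal.

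By Theorem \ref{thm-dictionary}, $\cC_t$ is the full subcategory of equivariant $\cD_q$-modules on which these relations hold. This is the category described in the introduction. A ball meeting the defect can be slid down it, below the rest of a closed skein, so the relations among closed skeins span $(\cD_q\mu_q(\cI_t))^U$. Since taking invariants is exact,
$$\cA_0=\cD_q\dS_{\cI_t}U.$$

\begin{remark}
For $N=2$, the centre acts on $\sW_t$ through $x=(q^{-2}t^2,t^{-2})$. The corresponding quotient of $\cO_q$ is a multiplicity-free $U$-module, whose highest weight vectors are the powers of an off-diagonal entry of $L$. None of these kills $\sW_t$. So $\cI_t$ is generated by $\tr_qL-t^{-2}-q^{-2}t^2$ and $\det_qL-1$. After the rescaling of $\mu_q$, this is the ideal of \cite{BJ}.
\end{remark}

We also allow $V$-coloured strands to start or end on the defect, at vertices $v$ and $w$. The defect is then coloured by $\sW$, and a graph with equally many vertices of each kind restricts to the summand $\sW_t$. Such a graph gives a well-defined morphism of $\Sk_t$. To see this, take a thin tube around the defect. By \eqref{eq-I} and \eqref{eq-H}, applied to adjacent vertices of different kinds, its contents have the same evaluation as a combination of graphs without such vertices. Two choices of combination differ by a relation of $\Sk_t$, and any ball meeting the defect can be shrunk into the tube.

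We call the direction of $D$ \emph{north}, and the circles in the direction of $A$ \emph{latitudes}. A latitude times $[0,1]$ is an annulus, whose inner boundary we take to be the bottom. A morphism of this annulus is thus a skein running north, and we call the direction in which $\xi_i$ travels \emph{east}.

For $f\in\Sym_k$, let $E_k(f)\in\cA_0$ be the skein obtained by closing up $f\ba_k\in\cH_k$ around the torus, along a circle that misses the defect. Define $E_\bk(f)$ as the corresponding product in $\cA_0^{\mathrm{op}}$, so that later factors lie higher. The element $E_N(1)$ is invertible. We write $\tr_k(D)=E_k(1)$, and we write $\tr_k(A)$ for $e_k\in Z$ placed along a latitude. Up to scalars, these are the coefficients of the quantum characteristic polynomials of $D$ and $A$.

\begin{theorem}\label{thm-span}
\begin{enumerate}
\item For each $b\in\cA_0^{\mathrm{op}}$ there is an $s\geq0$ such that $E_N(1)^sb$ is a linear combination of the $E_\bk(f)$ with $\bk$ full and $f\in B_\bk$.
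\item There is a homomorphism $\rad:\cA_0^{\mathrm{op}}\to\SH$ with $E_k(f)\mapsto\sE_k(f)$ and $\tr_k(A)\mapsto e_k(X)$.
\end{enumerate}
\end{theorem}

Define the \emph{level} of a nonzero $\cM\in\cC_t$ to be the least $k$ with $\cM(Y_k)\neq0$.

\begin{theorem}\label{thm-level}
Every nonzero object of $\cC_t$ has finite level, and the largest level that occurs is $\kappa$.
\end{theorem}

\subsection{Verma modules in a solid torus}\label{sec-Verma}
Both proofs use the following objects of $\cC_t$. Call $\lambda\in\CC^N$ \emph{generic} if $x_i(\lambda)/x_j(\lambda)\notin q^{2\ZZ}$ for $i\neq j$. The Verma module $M_\lambda$ is then irreducible, and
$$M_\lambda\ot Y\cong\bigoplus_\nu M_{\lambda+\nu}\ot Y[\nu]$$
for finite-dimensional $Y$. The eigenvalues \eqref{eq-eigen} are valid for these summands too.

Write $M_\lambda\hot\sW=\prod_\nu M_\lambda[\nu]\ot\sW$. The restricted dual of $M_\lambda$ is free of rank one over the positive part of $U$, and the weight spaces of $\sW$ are lines. So, for generic $\lambda$ and $\mu$, the space of intertwiners $M_\mu\to M_\lambda\hot\sW$ is spanned by a single map $\Phi_{\lambda,\mu}$. We normalize it on highest weight vectors by
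$$\Phi_{\lambda,\mu}(m_\mu)=m_\lambda\ot z^{\mu-\lambda+(c,\dots,c)}+\cdots.$$
Its matrix entries are obtained by inverting the Shapovalov form. They are rational in $q,t,q^{\lambda_i},q^{\mu_i}$, and regular at generic weights.

For a generic coset $P\subset\CC^N$ of $\ZZ^N$, put
\begin{equation}\label{eq-MP}
\cM_P(Y)=\bigoplus_{\mu\in P}\Hom_U(M_\mu,M_\mu\ot Y\hot\sW_t)
=\bigoplus_{(\lambda,\mu)}\Hom_U(M_\lambda,M_\mu\ot Y)\circ\Phi_{\lambda,\mu}.
\end{equation}
The last sum runs over $\lambda,\mu\in P$ with $\sum\lambda_i=\sum\mu_i$, and its $(\lambda,\mu)$ summand is isomorphic to $Y[\lambda-\mu]$. If $M$ is a finite sum of Verma modules with highest weights in $P$, then an intertwiner $M\to M\ot Y\hot\sW_t$ has a class in $\cM_P(Y)$, namely the sum of its diagonal blocks. This class has the cyclic property of a trace.

Glue a solid torus, with its core running north, to the bottom of $T^2\times[0,1]$. Draw an element of $\cM_P(Y)$ as a coupon on the core. To apply a skein to it, cut along a meridian disc that misses the defect and the marked points, evaluate in the resulting ball, and take the class. By the cyclic property, the result is unchanged when part of the skein moves across the disc. It respects stacking by naturality of the braiding. Hence $\cM_P\in\cC_t$.

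\section{The quantum Harish-Chandra equivalence}\label{sec-main}

\begin{theorem}\label{main}
Let $N\geq2$ and $q,t\in\CC^\times$, with $q$ not a root of unity.
\begin{enumerate}
\item There is an isomorphism of algebras
$$HC_{t,q}:\cD_q(GL_N)\dS_{\cI_t}U\xrightarrow{\ \cong\ }\SH_{t,q},\qquad \tr_k(A)\mapsto e_k(\mathsf Y)\be,\quad \tr_k(D)\mapsto e_k(X)\be.$$
\item The functor $\cC_t\to\cA_k\text{\rm-mod}$, $M\mapsto(Y_k\ot M)^U$, is an equivalence if and only if $k\geq\kappa$, with $\kappa$ as in \eqref{eq-kappa}.
\item The functor $\cC_t\to\SH_{t,q}\text{\rm-mod}$, $M\mapsto M^U$, is an equivalence if and only if $t^{2j}\notin q^{2\ZZ}$ for all $1\leq j\leq N-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop-basis}, $\rad$ sends the elements listed in Theorem \ref{thm-span}(1) to linearly independent operators, so it is injective. It is surjective because a power of $\sE_N(1)=\tau^{(1,\dots,1)}$ moves any element of $\SH$ into their span. Comparing leading terms gives $\sE_k(1)=e_k(\mathsf Y)\be$. Composing $\rad$ with \eqref{eq-anti} proves (1).

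The functor in (2) is represented by $\Hom_{\Sk_t}(Y_k,-)$, which is a compact projective object of $\cC_t$. By Morita theory, it is an equivalence exactly when it kills no nonzero object. Since $[N]\neq0$, the module $Y_{k-1}$ is a summand of $Y_k$. So the condition is that all levels are at most $k$, and (2) follows from Theorem \ref{thm-level}. Part (3) is the case $k=0$, combined with (1).
\end{proof}

\begin{remark}
If $t^2$ has order exactly $N$ modulo $q^{2\ZZ}$, the equivalence in (3) still holds. At $t=q$, on the other hand, $\kappa=N-1$. This does not conflict with \cite{GJV}, because $\cI_q$ is strictly smaller than the augmentation ideal. When $\kappa>0$, we do not give a presentation of $\cA_\kappa$.
\end{remark}

\section{Proof of Theorem \ref{thm-span}}\label{sec-span}

\subsection{Two lemmas on affine Hecke algebras}
Let $H_n\subset\cH_n$ be the finite Hecke algebra, and let
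$$\cH_n^+=H_n\,\CC[\xi_1,\dots,\xi_n]=\CC[\xi_1,\dots,\xi_n]\,H_n.$$
Recall that $\Sym_n$ is central in $\cH_n$, and that $\ba_n\cH_n^+\ba_n=\Sym_n^+\ba_n$. Let $J_{k+1}\subset\cH_n^+$ be the ideal generated by $\ba_{k+1}$, which is zero if $k\geq n$.

By Schur--Weyl duality, congruences in $H_n$ modulo $\ba_{k+1}$ can be checked on tensor powers of the vector representation of $U_q\mathfrak{gl}_k$. There $\Lambda^k$ is one-dimensional, and the inclusion $\delta:\Lambda^k\to\Lambda^p\ot\Lambda^{k-p}$ is a perfect copairing. So, for $U_q\mathfrak{gl}_k$-modules, the map
\begin{equation}\label{eq-dual}
\Hom(\Lambda^{k-p}\ot Y,Y')\longrightarrow\Hom(\Lambda^k\ot Y,\Lambda^p\ot Y'),\qquad\phi\mapsto(1\ot\phi)(\delta\ot1),
\end{equation}
is bijective.

\begin{lemma}\label{lem-Mackey}
For $0\leq p\leq k\leq n$ we have
$$\ba_p\cH_n^+\ba_k\subset(\Sym_p^+\ot\cH_{n-p}^+)\ba_k+J_{k+1}.$$
The same holds with the order of multiplication reversed.
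\end{lemma}
\begin{proof}
The shortest representatives $u_j$ of the double cosets $(S_p\times S_{n-p})\backslash S_n/(S_k\times S_{n-k})$ are as follows. The permutation $u_j$ fixes $1,\dots,p-j$ and sends $k+1,\dots,k+j$ to $p-j+1,\dots,p$. The Mackey filtration expresses $\cH_n^+$ as the sum of the spaces
$$(\cH_p^+\ot\cH_{n-p}^+)\,\sigma_{u_j}\,(\cH_k^+\ot\cH_{n-k}^+),$$
and $\sigma_{u_j}\xi_i\equiv\xi_{u_j(i)}\sigma_{u_j}$ modulo the terms with smaller $j$.

Multiply the $j$-th space by $\ba_p$ on the left and $\ba_k$ on the right, and work modulo smaller $j$. Since $\cH_k^+\ba_k=\CC[\xi_1,\dots,\xi_k]\ba_k$, the factor $\cH_k^+$ can be moved to the left of $\sigma_{u_j}$. Next, $\sigma_{u_j}\ba_k=\ba_{p-j}\sigma_{u_j}\ba_k$, and
$$\ba_p\cH_p^+\ba_{p-j}=\ba_p\Sym^+_{p-j}[\xi_{p-j+1},\dots,\xi_p]=\Sym_p^+\ba_p\,\CC[\xi_{p-j+1},\dots,\xi_p].$$
These last variables move to the right, into $\cH_{n-k}^+$. Induction on $j$ gives
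$$\ba_p\cH_n^+\ba_k=(\Sym_p^+\ot\cH_{n-p}^+)\,\ba_pH_n\ba_k\,(1\ot\cH_{n-k}^+).$$
By \eqref{eq-dual}, $\ba_pH_n\ba_k\subset(1\ot H_{n-p})\ba_k+J_{k+1}$. Finally, $1\ot\cH^+_{n-k}$ commutes with $\ba_k$ and lies in $1\ot\cH^+_{n-p}$. The reversed statement follows from the anti-involution fixing all $\sigma_i$ and $\xi_i$.
\end{proof}

\begin{lemma}\label{lem-nested}
If $k\geq l$, then $\cN_{k,l}\,(\ba_k\ot\ba_l)$ lies in the ideal of $\cH_{k+l}$ generated by $\ba_{k+1}$.
\end{lemma}
\begin{proof}
We compute modulo this ideal. Put $\ba=\ba_k\ot\ba_l$ and $\ba'=\ba_l\ot\ba_k$. Let $\beta_j=\sigma_j\cdots\sigma_{j+k-1}$ and $\beta=\beta_l\cdots\beta_1$, so that $\beta\ba=\ba'\beta$ and $\beta\sigma_{k+j}=\sigma_j\beta$.

For $U_q\mathfrak{gl}_k$, the double braiding of $\Lambda^k$ with the vector representation is $q^2$. Since $\xi_{k+1}=\sigma_k\cdots\sigma_1\xi_1\beta_1$, we get $\beta_1\xi_{k+1}\ba_k\equiv q^2\xi_1\beta_1\ba_k$. This gives the case $j=1$ of
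$$\beta\,\xi_{k+j}\,\ba_k\equiv q^2\xi_j\,\beta\,\ba_k\qquad(1\leq j\leq l),$$
and the other cases follow from $\xi_{j+1}=\sigma_j\xi_j\sigma_j$. The map $\ba'\ba:\Lambda^k\ot\Lambda^l\to\Lambda^l\ot\Lambda^k$ is nonzero by \eqref{eq-dual}, and both modules are irreducible for $U_q\mathfrak{gl}_k$. Hence $\ba'\ba\equiv b\,\beta\ba$ for some $b\in\CC^\times$.

Write $p(u)=\prod_{i\leq k}(u-\xi_i)=p_1p_2$, where $p_1$ collects the first $l$ factors. Let $\bar p(u)=\prod_{j\leq l}(u-q^{-2}\xi_{k+j})$. Then
$$b\,p\,\ba\equiv\beta^{-1}\ba'p\,\ba=\beta^{-1}p_1\ba'p_2\,\ba\equiv\bar p\cdot\ba\beta^{-1}p_2\,\ba.$$
If $r$ is the remainder of $p$ upon division by $\bar p$, then $r\ba$ is therefore congruent to $\bar p$ times a polynomial in $u$. As $\bar p$ is monic and $\deg r<\deg\bar p$, we conclude that $r\ba\equiv0$.
\end{proof}

\subsection{Skeins in a band}
Cut the torus along a latitude that misses the defect. This gives a thickened band with a south wall and a north wall. Consider skeins in it with $n$ incoming $V$-points on the south wall and $m$ outgoing ones on the north wall, placed one above another at longitude $0\in\mathbb R/\ZZ$. The defect is at longitude $1/2$. It is coloured by the whole of $\sW$, and vertices are allowed on it.

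These skeins form an $(\cH_m,\cH_n)$-bimodule. We write $b\ot b'$ for $b'$ stacked above $b$. This is compatible with the embeddings $\cH_m\ot\cH_{m'}\subset\cH_{m+m'}$. There are three basic skeins:
\begin{itemize}
\item $\iota$, a strand running due north from wall to wall;
\item $w$, a strand running north-east from the south wall to the defect;
\item $v$, a strand running north-east from the defect to the north wall.
\end{itemize}
Each of $w$ and $v$ goes halfway around the band. We have the following relations.
\begin{enumerate}
\item[(R1)] $\sigma_1(\iota\ot\iota)=(\iota\ot\iota)\sigma_1$.
\item[(R2)] $\iota\ot v=\sigma_1^{\pm1}(v\ot\iota)$ and $\iota\ot w=(w\ot\iota)\sigma_1^{\pm1}$, for suitable signs.
\item[(R3)] $\sigma_1(v\ot v)=q\,v\ot v$ and $(w\ot w)\sigma_1=q\,w\ot w$.
\item[(R4)] Each of $w\ot v$ and $v\ot w$ is a linear combination of $\xi_1\iota$ and $\iota\xi_1$, with both coefficients nonzero.
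\end{enumerate}
The first two are isotopies. For (R2), note that the projections of the two strands meet only at a wall, so exchanging their heights creates one crossing there. The last two come from Lemma \ref{lem-W}, because $\xi_1\iota$ and $\iota\xi_1$ go once around the band and pass on opposite sides of the defect. The list is symmetric under exchanging $v$ with $w$ and the left action with the right. We call this the mirror symmetry.

A \emph{word} is a tensor product of the letters $\iota,v,w$, and we abbreviate $v^{\ot r}$ to $v^r$. Let $\BB_{m,n}$ be the $(\cH_m^+,\cH_n^+)$-bimodule generated by the words. It is graded by the intersection number with the wall at longitude $1/4$. Thus $\xi_i$ and $w$ have degree one, while $\iota$ and $v$ have degree zero.

Let $\mathcal V_{m,n}$ be the right $\cH_n^+$-module generated by the words. By (R4), $w\ot v$ is a combination of $v\ot w$ and $\iota\xi_1$. Together with (R2), this shows that $\mathcal V_{m,n}$ is generated by the \emph{ordered} words, in which all letters $w$ come last. By (R1)--(R3), $\mathcal V_{m,n}$ is then stable under $H_m$. Hence
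\begin{equation}\label{eq-BV}
\BB_{m,n}=\CC[\xi_1,\dots,\xi_m]\,\mathcal V_{m,n}.
\end{equation}

\begin{lemma}\label{lem-column}
For $k\leq N$ we have $\ba_k\BB_{k,k}\ba_k=\Sym_k^+\,\ba_k\iota^k\,\Sym_k^+$.
\end{lemma}
\begin{proof}
We compare Hilbert series in a variable $z$, writing $(z)_r=\prod_{i=1}^r(1-z^i)$.

The bimodule $\BB_{k,k}$ is generated by the words $p_r=v^r\ot\iota^{k-r}\ot w^r$. Filter it by the sub-bimodules generated by $p_r,\dots,p_k$. By (R4) and (R2), in the $r$-th subquotient a variable $\xi_i$ passes along any strand $\iota$ of $p_r$, up to a scalar. After multiplication by $\ba_k$ on both sides, this subquotient is therefore spanned by the elements
$$\ba_k\,(fv^r\ot g\,\iota^{k-r}\ot w^rf')\,\ba_k,$$
with $f,g,f'$ polynomials. Let $\be_r\in H_r$ be the symmetrizer. By (R1) and (R3), the element above depends only on $\ba_rf\be_r$, $\ba_{k-r}g\ba_{k-r}$ and $\be_rf'\ba_r$.

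The spaces $\ba_r\cH_r^+\be_r$ and $\be_r\cH_r^+\ba_r$ have the Hilbert series $z^{r(r-1)/2}/(z)_r$ of the alternating polynomials, since the rank of an idempotent does not depend on $q$. Also $\deg p_r=r$. So the Hilbert series of $\ba_k\BB_{k,k}\ba_k$ is, coefficient by coefficient, at most
$$\sum_{r=0}^k\frac{z^{r^2}}{(z)_r^2\,(z)_{k-r}}=\frac1{(z)_k^2}.$$
The equality is the Durfee square decomposition of partitions with at most $k$ parts, divided by $(z)_k$.

The right side is the Hilbert series of $\Sym_k^+\ot\Sym_k^+$. It remains to show that $f\ot g\mapsto f\ba_k\iota^kg$ is injective. Glue a solid cylinder to the bottom of the band, and attach the defect to its core by $\Phi_{\lambda,\mu}$. Then $f\ba_k\iota^kg$ evaluates to a map $M_\mu\ot\Lambda^k\to M_\lambda\ot\Lambda^k\hot\sW$. Its matrix entry between the highest weight lines of $M_\mu\ot\Lambda^k$ and $M_\lambda\ot\Lambda^k$ is
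$$f\big(x_1(\lambda),\dots,x_k(\lambda)\big)\,g\big(x_1(\mu),\dots,x_k(\mu)\big)$$
times a diagonal entry of a braiding, which is nonzero. Since $\lambda$ and $\mu$ are arbitrary generic weights, injectivity follows.
\end{proof}

\begin{lemma}\label{lem-strand}
For $1\leq r\leq m$ we have
$$\ba_r\BB_{m,n}\subset\cH_r^+v^r\ot\BB_{m-r,n}+\ba_r(\iota\ot\BB_{m-1,n-1})\cH_n^+.$$
\end{lemma}
\begin{proof}
The right side is a right $\cH_n^+$-module. By \eqref{eq-BV}, it suffices to treat $\ba_rfb$ for a monomial $f$ and an ordered word $b$. We use induction on $\deg f$.

If $b$ begins with $v^r$, the element lies in the first summand. Otherwise (R2) gives $b=h(\iota\ot b')$, with $h\in H_r$ and $b'$ a word. Then $\ba_rfh=\ba_rf'$, where $f'$ is homogeneous of the same degree as $f$. The monomials of $f'$ not involving $\xi_1$ contribute to the second summand. The others are covered by induction, because $\xi_1(\iota\ot b')\in\mathcal V_{m,n}$ by (R4).
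\end{proof}

The next statement splits a thickest exterior power off a skein.

\begin{proposition}\label{prop-split}
Let $1\leq k\leq\min(n,N)$, and put $\mathcal J=J_{k+1}\BB_{n,n}+\BB_{n,n}J_{k+1}$. Then
$$\ba_k\BB_{n,n}\ba_k\subset(\Sym_k^+\,\ba_k\iota^k\,\Sym_k^+)\ot\BB_{n-k,n-k}+\mathcal J.$$
\end{proposition}
\begin{proof}
For $0\leq p\leq k$, let
$$G_p=\ba_k\cH_n^+\,(\ba_p\iota^p\ot\BB_{n-p,n-p})\,\cH_n^+\ba_k+\mathcal J.$$
These spaces decrease with $p$, and $G_0$ contains $\ba_k\BB_{n,n}\ba_k$. Apply Lemma \ref{lem-Mackey} on both sides, and use $\Sym_p^+\subset\Sym_k^+[\xi_{p+1},\dots,\xi_k]$. This gives
$$G_p=\Sym_k^+\,\ba_k(\iota^p\ot\BB_{n-p,n-p})\ba_k\,\Sym_k^++\mathcal J.$$
In particular, $G_k$ is the right side of the claim. So it suffices to prove, for $p<k$ and $b\in\BB_{n-p,n-p}$, that $\ba_k(\iota^p\ot b)\ba_k\in G_{p+1}$.

Put $r=k-p$. We may replace $b$ by $\ba_rb$ and apply Lemma \ref{lem-strand}. Its second summand contributes to $\ba_k(\iota^{p+1}\ot\BB_{n-p-1,n-p-1})\cH_n^+\ba_k\subset G_{p+1}$. So we may assume that $b=hv^r\ot b'$, with $h\in\cH_r^+$ and $b'\in\BB_{n-k,n-p}$.

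Replace $b'$ by $b'\ba_r$ and apply the mirror image of Lemma \ref{lem-strand}. There are two cases. If $b'\in w^r\cH_r^+\ot\BB_{n-k,n-k}$, our element lies in $\ba_k\BB_{k,k}\ba_k\ot\BB_{n-k,n-k}$, which is contained in $G_k$ by Lemma \ref{lem-column}. If $b'\in\cH_{n-k}^+(\iota\ot\BB_{n-k-1,n-p-1})\ba_r$, our element lies in
$$\ba_k\cH_n^+\,(\iota^p\ot v^r\ot\iota\ot\BB_{n-k-1,n-p-1})\,\ba_k.$$
By (R2) the extra $\iota$ moves past $v^r$, so this space is contained in $G_{p+1}$.
\end{proof}

\subsection{A spanning set for the Hamiltonian reduction}

\begin{proof}[Proof of Theorem \ref{thm-span}(1)]
Gluing the two walls and restricting the defect to $\sW_t$ sends $b\in\cH_n\BB_{n,n}\cH_n$ to an element $[b]\in\cA_0^{\mathrm{op}}$. We have
$$[hb]=[bh],\qquad[b\ot b']=[b][b'],\qquad E_k(f)=[f\ba_k\iota^k].$$
Let $F_k^n$ be the span of $[\cH_n\ba_k\cH_n\BB_{n,n}]$. It is zero if $k>\min(n,N)$, while $F_0^0=\CC$, and $F_0^n=F_1^n$ for $n>0$. By cyclicity, $F_k^n$ is spanned by the elements $[(\xi_1\cdots\xi_n)^{-s}\ba_kb\,\ba_k]$ with $b\in\BB_{n,n}$. Proposition \ref{prop-split} therefore gives
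$$F_k^n\subset\sum_{f\in\Sym_k}E_k(f)\,F_0^{n-k}+F_{k+1}^n.$$
By induction, $F_k^n$ is spanned by the $E_\bk(f)$, where $\bk$ runs over the compositions of $n$ with parts at most $N$ and with $k_1\geq k$.

Next, $E_{(k,l)}(f)\in F_{k+1}^{k+l}$ if $l>k$. By Lemma \ref{lem-nested}, the same holds if $l\leq k$ and $f\in\cN_{k,l}$. Suppose that $k_1=N$, and that either $\bk$ is not full or $f\in\cN_\bk$. Applying the last two statements to a pair of adjacent factors, we write $E_\bk(f)$ as a combination of products indexed by lexicographically larger compositions of $n$. Hence $F_N^n$ is spanned by the $E_\bk(f)$ with $\bk$ full and $f\in B_\bk$.

Finally, let $b$ be a closed skein. By semisimplicity, we may assume that it crosses the latitude of the defect in a single strand, with an irreducible colour $Y$. Multiplication by $E_N(1)^s$ replaces $Y$ by $\det^s\ot Y$, which for large $s$ is a summand of some $V^{\ot n}$. By \eqref{eq-annulus}, $E_N(1)^sb$ is then a sum of terms $g\,[h\iota^n]$, with $g\in Z$ and $h\in\cH_n$. Testing on $V_\lambda\ot\det$ shows that $E_N(1)g=E_N(f)$, where $f(\xi)=g(q^2\xi)$. So $E_N(1)^{s+1}b\in F_N^{n+N}$.
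\end{proof}

\subsection{Radial parts}

\begin{proof}[Proof of Theorem \ref{thm-span}(2)]
The space $\cM_P(\emptyset)$ has the basis $\Phi_\lambda=\Phi_{\lambda,\lambda}$. The element $E_k(1)$ sends $\Phi_\lambda$ to the class of $\Phi_\lambda\ot1_{\Lambda^k}$ followed by a crossing of $\sW$ with $\Lambda^k$. Writing $x=x(\lambda)$, we get
$$E_k(f)\,\Phi_\lambda=\sum_{|I|=k}f(x_I)\,\psi_I(\lambda)\,\Phi_{\lambda+\varepsilon_I},$$
where $\psi_I$ is rational in $q,t,q^{\lambda_i}$ and does not depend on $f$.

Let $\varphi_\lambda=\operatorname{Tr}_{M_\lambda}(\Phi_\lambda\,y^h)$ be the weighted trace. It is a formal series in $y_1,\dots,y_N$ with values in the zero weight space of $\sW$. Only the Cartan part of the R-matrix contributes to a trace over $\Lambda^k$, and it acts trivially on that weight space. Therefore
$$e_k(y)\,\varphi_\lambda=\sum_I\psi_I(\lambda)\,\varphi_{\lambda+\varepsilon_I}.$$
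For formal $q$ and $t$, and a partition $\nu$, the ratio $\varphi_{\nu+c\rho}/\varphi_{c\rho}$ is the Macdonald polynomial $P_\nu(y;q^2,t^2)$ \cite[Theorem 2]{EK}. (The conventions there differ by inverting $q$ and $t$, which fixes $P_\nu$.) So at these weights the $\psi_I$ are the coefficients of the Pieri rule for $e_kP_\nu$ \cite[VI.6]{M}, which in our notation are
$$\psi_I=\prod_{i<j,\ i\notin I,\ j\in I}\zeta(x_j/x_i)\,\zeta(q^{-2}x_i/x_j).$$
By rationality, this formula holds for all generic $\lambda$, and for our values of $q$ and $t$.

Choose $P$ so that, in addition, $x_i/x_j\notin t^{\pm2}q^{2\ZZ}$ for $i\neq j$. Choose a nowhere vanishing function $g$ on the cosets $(x_i/x_j)q^{2\ZZ}$ with $g(q^2u)=\zeta(u)g(u)$. Dividing $\Phi_\lambda$ by $\prod_{i<j}g(x_i/x_j)$ replaces $\psi_I$ by $\prod_{i\in I,\,j\notin I}\zeta(x_i/x_j)$.

Thus $\cA_0^{\mathrm{op}}$ acts on the dual of $\cM_P(\emptyset)$, which is the space of functions on $x(P)$, with $E_k(f)$ acting by $\sE_k(f)$ and $\tr_k(A)$ by $e_k(X)$. The set $x(P)$ is Zariski dense, so $\SH$ acts faithfully on these functions. By part (1), the elements $E_k(f)$ and $E_N(1)^{-1}$ generate $\cA_0^{\mathrm{op}}$. The action therefore defines the required homomorphism.
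\end{proof}

\section{Proof of Theorem \ref{thm-level}}\label{sec-level}

We first check that levels are finite. A small $\det$-coloured loop around the defect evaluates to $1$. Since $\det$ is invertible, of quantum dimension $1$, its strands admit saddle moves. The loop can therefore be pulled across the torus until it encircles the marked points instead. If their total colour $Y$ has degree $n$, it then evaluates to $q^{\pm2n}$. So $\cM(Y)=0$ unless $n=0$. Every irreducible module of degree zero is a summand of some $Y_k$, so a nonzero $\cM$ has finite level.

\subsection{The upper bound}

\begin{lemma}\label{lem-rankone}
On $\sW_t\ot V^*\ot V$, let $L_-$ be the double braiding of $\sW_t$ with $V^*$. Let $L_+$ be the double braiding of $\sW_t$ with $V$, conjugated by a crossing of $V^*$ and $V$. Then, in $\Sk_t$, the morphism
$$(L_+-t^{-2})(L_--t^2q^{-2})$$
factors through the object with these two points removed.
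\end{lemma}
\begin{proof}
By \eqref{eq-I}, the double braiding on $\sW\ot V$, minus $t^{-2}$, is a multiple of $\sigma_-^{-1}vw$. Bending the legs of $v$ and $w$ gives maps $\tilde v:V^*\ot\sW\to\sW$ and $\tilde w:\sW\to\sW\ot V^*$, and turns \eqref{eq-H} into
$$(q-q^{-1})\,\tilde w\tilde v=tq^{-1}\sigma_{\sW,V^*}^{-1}-qt^{-1}\sigma_{V^*,\sW}.$$
So $L_--t^2q^{-2}$ is a multiple of $\tilde w\tilde v\,\sigma_{\sW,V^*}$. In the middle of the product we therefore find the composite
$$\sW\ot V\xrightarrow{\ \tilde w\ }\sW\ot V^*\ot V\longrightarrow\sW\ot V\ot V^*\xrightarrow{\ w\ }\sW\ot V^*.$$
It is obtained from $w(w\ot1)(1\ot\sigma_{V,V}^{\pm1})$ by bending the last leg. By Lemma \ref{lem-W} it equals $q^{\pm1}\tilde ww$. This is the required factorization, and each factor has one vertex of each kind.
\end{proof}

\begin{proposition}\label{prop-upper}
If $\cM\in\cC_t$ has level $k\geq1$, then $d$ is finite, and $k=ma$ or $k=m(d-a)$ for some integer $m\geq1$ with $md\leq N-1$.
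\end{proposition}
\begin{proof}
Put $E=\cM(Y_k)$. Any morphism factoring through $Y_{k-1}$ acts on $E$ by zero. The two crossings of $V$ with $V^*$ differ by a multiple of a cap followed by a cup. So the action of a braid on $E$ is unchanged when a $V$-strand passes through a $V^*$-strand. In particular, braids of the $V$-points commute on $E$ with braids of the $V^*$-points.

\emph{Step 1: the operators.} Cut the torus along a latitude and draw it as a planar annulus. Along one radius place, from the inside out, the $k$ points coloured $V$, the $k$ points coloured $V^*$, and the defect. Let $L_+$ and $L_-$ carry the last $V$-point and the last $V^*$-point, respectively, around the defect. By Lemma \ref{lem-rankone},
\begin{equation}\label{eq-LL}
(L_+-t^{-2})(L_--t^2q^{-2})=0\quad\text{on }E.
\end{equation}
For $0\leq i\leq k$, let $\chi_i(u)$ be the element $\prod_j(u-x_j)\in Z[u]$, placed on a circle between the points $i$ and $i+1$. Put $\eta=q^{2-2N}\xi_{k+1}^{-1}$. These operators commute with each other and with $\xi_1,\dots,\xi_k$. By \eqref{eq-eigen}, we have $\chi_k(\eta)=0$, and
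\begin{equation}\label{eq-move}
\chi_{i-1}(\xi_i)=0,\qquad(u-\xi_i)\,\chi_i(u)=(u-q^2\xi_i)\,\chi_{i-1}(u)
\end{equation}
for $1\leq i\leq k$.

Let $\pi$ be the following braid of the $V$-points. It moves the point $i$ to position $i+1$ for $i<k$. It moves the point $k$ outwards, past the $V^*$-points and the defect and across the cut, to position $1$. On $E$ we have
\begin{gather*}
\pi\xi_i\pi^{-1}=\xi_{i+1}\quad(1\leq i<k),\qquad\pi\chi_i\pi^{-1}=\chi_{i+1}\quad(0\leq i<k),\\
\pi\eta=\eta\pi,\qquad\pi^{-1}\xi_1\pi=\xi_kL_+.
\end{gather*}
The last identity holds, for one of the two ways of passing the defect, because a circle drawn beyond the defect encloses the defect as well. We use that way of passing. From now on we write
$$\xi_i=\pi^{i-1}\xi_1\pi^{1-i},\qquad\chi_i=\pi^i\chi_0\pi^{-i}\qquad(i\in\ZZ),$$
while $\eta$ keeps its meaning. Then \eqref{eq-move} and $\chi_i(\eta)=0$ hold for every $i$.

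\emph{Step 2: a subspace on which $L_+$ is scalar.} Let $G$ be the group generated by $\xi_1$ and $\pi$, and put
$$K=\{y\in E:(L_+-t^{-2})gy=0\text{ for all }g\in G\}.$$
This subspace is stable under $G$ and $\eta$. It is also stable under the algebra $Z_0$ generated by the coefficients of $\chi_0$. Indeed, \eqref{eq-move} for $i=0,1$ shows that $\pi^{\pm1}Z_0\subset Z_0\,\CC G$. Hence $GZ_0\subset Z_0\,\CC G$, and $Z_0$ commutes with $L_+$.

Suppose that $K\neq0$. On $K$ we have $\xi_0=t^{-2}\xi_k$, and hence
\begin{equation}\label{eq-period}
\xi_{i+k}=t^2\xi_i\qquad(i\in\ZZ).
\end{equation}
Consider the commutative algebra of operators on $K$ generated by $Z_0$, $\eta$ and $\xi_1^{\pm1},\dots,\xi_k^{\pm1}$. By \eqref{eq-period} and \eqref{eq-move}, it contains every $\xi_i$ and the coefficients of every $\chi_i$. It is nonzero and finitely generated, so it has a character. Applying this character, we may regard the $\xi_i$ as nonzero numbers, $\eta$ as a number, and the $\chi_i$ as monic polynomials of degree $N$.

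\emph{Step 3: counting.} View the roots of $\chi_0$ as $N$ particles. By \eqref{eq-move}, at step $i\geq1$ one particle moves from $\xi_i$ to $q^2\xi_i$, and the others stay in place. Each particle remains in its coset modulo $q^{2\ZZ}$. So \eqref{eq-period} forces $d<\infty$, and then $\xi_{i+kd}=q^{2a}\xi_i$.

Call a particle \emph{active} if it moves infinitely often, and let $n\geq1$ be the number of active particles. Let $h(i)$ be the number of moves that a given active particle makes in the first $i$ steps. Since $q$ has infinite order and $\xi_{i+kd}=q^{2a}\xi_i$, we have
$$h(i)=\frac{a\,i}{kd}+O(1)$$
at the steps at which this particle moves. It follows that $a>0$ and that these steps have bounded gaps. So the estimate holds for all $i\geq1$. There are $i$ moves in total, which gives $na=kd$.

In the same way, the proportion of steps that take place in a given coset is $a/(kd)$ times the number of active particles in that coset. By \eqref{eq-period}, this proportion is unchanged when the coset is multiplied by $t^2$. The orbits of $t^2$ on cosets have size $d$. Therefore $n=md$ for an integer $m\geq1$, and $k=ma$.

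Finally, $\eta$ is a root of every $\chi_i$, while an active particle occupies $\eta$ for only finitely many steps. So some particle is not active, and $md\leq N-1$.

\emph{Step 4: the remaining case.} By \eqref{eq-LL}, and since $L_-$ commutes with $G$, the subspace $K$ contains $(L_--t^2q^{-2})E$. So if $K=0$, then $L_-=t^2q^{-2}$ on all of $E$. Repeat the argument on $E$, with the roles of $V$ and $V^*$ exchanged. By \eqref{eq-eigen}, the particle that moves at step $i$ is now at $\eta_i=q^{2-2N}\xi_i^{-1}$, and it moves to $q^{-2}\eta_i$. The first $V$-point supplies a fixed root. In place of \eqref{eq-period} we have $\eta_{i+k}=t^2q^{-2}\eta_i$. Again $d<\infty$, and $\eta_{i+kd}=(q^{-2})^{d-a}\eta_i$. The same count gives $k=m(d-a)$ with $md\leq N-1$.
\end{proof}

\subsection{The lower bound}
We find subquotients of the objects $\cM_P$ of Section \ref{sec-Verma}. For generic $\lambda$ and $\mu$, write $x=x(\lambda)$ and $y=x(\mu)$. Fix decompositions $M_\lambda\ot V=\bigoplus_iM_{\lambda+\varepsilon_i}$, with highest weight vectors $m_\lambda\ot z_i+\cdots$. Define scalars by declaring that
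\begin{align*}
(1\ot v)\,\Phi_{\lambda,\mu}\quad&\text{has components}\quad\alpha_i(\lambda,\mu)\,\Phi_{\lambda+\varepsilon_i,\mu},\\
(1\ot w)(\Phi_{\lambda,\mu}\ot1)\quad&\text{has components}\quad\beta_j(\lambda,\mu)\,\Phi_{\lambda,\mu+\varepsilon_j},\\
(1\ot\sigma_\pm)(\Phi_{\lambda,\mu}\ot1)\quad&\text{has components}\quad C^\pm_{ij}(\lambda,\mu)\,\Phi_{\lambda+\varepsilon_i,\mu+\varepsilon_j}.
\end{align*}
They are meromorphic functions on $\CC^N\times\CC^N$, regular at generic weights. Naturality of the double braiding with $V$, applied to $\Phi_{\lambda,\mu}$, gives $y_jC_{ij}^-=x_iC^+_{ij}$. So \eqref{eq-I} and \eqref{eq-H} become
\begin{align}
(q-q^{-1})\,\alpha_i(\lambda,\mu+\varepsilon_j)\,\beta_j(\lambda,\mu)&=(t-t^{-1}x_i/y_j)\,C^+_{ij}(\lambda,\mu),\label{eq-C1}\\
(q-q^{-1})\,\beta_j(\lambda+\varepsilon_i,\mu)\,\alpha_i(\lambda,\mu)&=(tq^{-1}-qt^{-1}x_i/y_j)\,C^+_{ij}(\lambda,\mu).\label{eq-C2}
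\end{align}

\begin{lemma}\label{lem-wall}
Fix $i$ and $j$, and suppose that $x_i/y_j=t^2q^{2n}$ with $n=n(\lambda,\mu)\in\ZZ$ for $\lambda,\mu\in P$. Then either the summands of \eqref{eq-MP} with $n\geq0$, or those with $n<0$, form a subobject of $\cM_P$.
\end{lemma}
\begin{proof}
Any skein can be isotoped so that it crosses a thin band around the latitude of the defect in parallel strands, all passing the defect by the same crossing. Their total colour is a sum of summands of modules $V^{\ot r}\ot\det^s$. Evaluate this band together with the coupon $\Phi_{\lambda,\mu}$. The rest of the solid torus does not meet the defect, so it affects only the first factor of each summand in \eqref{eq-MP}. Thus a skein changes the index $(\lambda,\mu)$ only through two kinds of step. The first kind adds $\pm(1,\dots,1)$ to both weights, and preserves $n$. The second kind is $(\lambda,\mu)\to(\lambda+\varepsilon_{i'},\mu+\varepsilon_{j'})$, and requires $C^+_{i'j'}(\lambda,\mu)\neq0$.

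The pairs with $n=0$ lie on one affine hyperplane $\Pi_0=\{\lambda_i-\mu_j=\text{const}\}$ in $\CC^{2N}$. Those with $n=-1$ lie on $\Pi_{-1}=\Pi_0+(0,\varepsilon_j)$. By \eqref{eq-C1}, the product $\alpha_i(\lambda,\mu+\varepsilon_j)\beta_j(\lambda,\mu)$ vanishes on $\Pi_0$. Meromorphic functions on $\Pi_0$ form a field, so either $\beta_j$ vanishes on $\Pi_0$, or $\alpha_i$ vanishes on $\Pi_{-1}$.

In the first case, \eqref{eq-C1} shows that $C^+_{i'j}$ vanishes on $\Pi_0$ for all $i'\neq i$, since $x_{i'}/y_j$ is not constant there. So no step leads from $n=0$ to $n=-1$. In the second case, \eqref{eq-C2} shows that $C^+_{ij'}$ vanishes on $\Pi_{-1}$ for all $j'\neq j$. So no step leads from $n=-1$ to $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-level}]
By Proposition \ref{prop-upper}, all levels are at most $\kappa$. The object $\cM_P$ has level zero, so it remains to treat the case $d<N$.

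Put $m=\lfloor(N-1)/d\rfloor$, and let $s$ be a permutation of $\{1,\dots,md\}$ with $m$ cycles of length $d$. Since $t^2$ has order exactly $d$ modulo $q^{2\ZZ}$, there is a generic coset $P$ on which $x_i\in t^2q^{2\ZZ}x_{s(i)}$ for all $i\leq md$. For $\lambda,\mu\in P$, define integers $n_i$ by $x_i/y_{s(i)}=t^2q^{2n_i}$. Multiplying these equations gives
\begin{equation}\label{eq-sum}
\sum_{i\leq md}(\lambda_i-\mu_i)=ma+\sum_{i\leq md}n_i.
\end{equation}

Apply Lemma \ref{lem-wall} to each pair $(i,s(i))$, and take sums and intersections of the resulting subobjects. We obtain a subquotient $\cM^+$ of $\cM_P$ consisting of the summands with all $n_i\geq0$, and a subquotient $\cM^-$ consisting of those with all $n_i<0$. Both are nonzero. Indeed, since $md<N$, we can move $\lambda_1,\dots,\lambda_{md}$ as far as we like and compensate in $\lambda_N$.

By \eqref{eq-sum}, the sum $\sum_{i\leq md}(\lambda_i-\mu_i)$ is at least $ma$ on $\cM^+$, and at most $-m(d-a)$ on $\cM^-$. The $(\lambda,\mu)$ summand of $\cM_P(Y_k)$ is $Y_k[\lambda-\mu]$, and every weight $\nu$ of $Y_k$ satisfies $|\sum_{i\leq md}\nu_i|\leq k$. So $\cM^+$ has level at least $ma$, and $\cM^-$ has level at least $m(d-a)$. One of these two numbers is $\kappa$.
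\end{proof}

\begin{thebibliography}{BZBJ2}

\bibitem[BJ]{BJ} M.~Balagovi\'c and D.~Jordan, \emph{The Harish-Chandra isomorphism for quantum $GL_2$}, arXiv:1603.09218.

\bibitem[BB]{BB} G.~Bellamy and M.~Boos, \emph{Semi-simplicity of the category of admissible $D$-modules}, arXiv:1709.08986.

\bibitem[BG]{BG} G.~Bellamy and V.~Ginzburg, \emph{Hamiltonian reduction and nearby cycles for mirabolic $D$-modules}, arXiv:1207.1797.

\bibitem[BZBJ1]{BZBJ1} D.~Ben-Zvi, A.~Brochier and D.~Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. \textbf{11} (2018).

\bibitem[BZBJ2]{BZBJ2} D.~Ben-Zvi, A.~Brochier and D.~Jordan, \emph{Quantum character varieties and braided module categories}, arXiv:1606.04769.

\bibitem[BCMN]{BCMN} L.~Bittmann, A.~Chandler, A.~Mellit and C.~Novarini, \emph{Type $A$ DAHA and doubly periodic tableaux}, arXiv:2110.03258.

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

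\bibitem[C]{C} I.~Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem[Co]{Co} J.~Cooke, \emph{Excision of skein categories and factorisation homology}, Adv. Math. \textbf{414} (2023).

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002).

\bibitem[EK]{EK} P.~Etingof and A.~Kirillov, Jr., \emph{Macdonald's polynomials and representations of quantum groups}, arXiv:hep-th/9312103.

\bibitem[FGT]{FGT} M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Mirabolic affine Grassmannian and character sheaves}, arXiv:0802.1652.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006).

\bibitem[GJS]{GJS} S.~Gunningham, D.~Jordan and P.~Safronov, \emph{The finiteness conjecture for skein modules}, arXiv:1908.05233.

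\bibitem[GJV]{GJV} S.~Gunningham, D.~Jordan and M.~Vazirani, \emph{Skeins on tori}, arXiv:2409.05613.

\bibitem[J]{J} D.~Jordan, \emph{Quantized multiplicative quiver varieties}, arXiv:1010.4076.

\bibitem[LS]{LS} T.~Levasseur and J.~T.~Stafford, \emph{The kernel of an homomorphism of Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996).

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[RT]{RT} D.~Rose and D.~Tubbenhauer, \emph{Symmetric webs, Jones--Wenzl recursions, and $q$-Howe duality}, Int. Math. Res. Not. (2016).

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{Double affine Hecke algebras at roots of unity}, arXiv:math/0603744.

\bibitem[W]{W} J.~J.~Wen, \emph{Quantum Harish-Chandra isomorphism for the double affine Hecke algebra of $GL_n$}, arXiv:2309.00823.

\end{thebibliography}

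\end{document}
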